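\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prob}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ci}{\mathrel{\sim_i}}
\newcommand{\inv}{^{-1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Gp}{Gp}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cen}{cen}

\title{Conjugacy in Tree-like Inverse Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo, Kinyon and Konieczny proved that free inverse semigroups have finite conjugacy classes and decidable conjugacy problem. We prove that in every finitely presented $E$-unitary inverse monoid with virtually free maximal group image, one can decide conjugacy, find a conjugator and compute the size of a conjugacy class in linear time. This covers every finitely presented inverse monoid that is $E$-unitary and whose Sch\"utzenberger graphs are uniformly quasi-isometric to trees. We then show that conjugacy can be undecidable if either ``$E$-unitary'' or ``uniformly'' is omitted, although the word problem remains decidable. The second example also shows that the Post correspondence problem for free groups is undecidable when both homomorphisms are injective.
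\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

In a group, the equations $g\inv ag=b$ and $gbg\inv=a$ say the same thing. In an inverse monoid they do not, and imposing both gives the notion of conjugacy studied by Ara\'ujo, Kinyon and Konieczny \cite{AKK}.

\begin{definition}
Let $M$ be an inverse monoid and $a,b\in M$. We write $a\ci b$, and call $a$ and $b$ \emph{conjugate}, if some $g\in M$ satisfies $g\inv ag=b$ and $gbg\inv=a$. Such a $g$ is a \emph{conjugator} from $a$ to $b$. The conjugacy class of $a$ is denoted by $[a]$.
\end{definition}

It is shown in \cite{AKK} that in a free inverse semigroup every conjugacy class is finite and the conjugacy problem is decidable. The Sch\"utzenberger graphs of a free inverse semigroup are finite trees. Our aim is to find out what remains of these theorems when the graphs are only required to resemble trees.

A connected graph is \emph{$\delta$-tree-like} if every vertex of a geodesic is within distance $\delta$ of every path with the same ends. This holds for some $\delta$ if and only if the graph is quasi-isometric to a tree \cite[\S3]{GSS}. A finitely generated inverse monoid is \emph{tree-like} if each of its Sch\"utzenberger graphs is quasi-isometric to a tree, and \emph{uniformly tree-like} if they are all $\delta$-tree-like for one $\delta$. It is \emph{$E$-unitary} if only idempotents map to the identity of its maximal group image.

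Our first two results (Section~\ref{sec:vf}) extend and sharpen the theorems on free inverse semigroups. In both, the monoid is fixed, the input consists of words of total length $n\geq1$, and time is measured on a random access machine.
\begin{itemize}
\item[(1)] Let $M$ be a finitely presented $E$-unitary inverse monoid with virtually free maximal group image. In time $O(n)$ one can decide whether $a\ci b$, find a conjugator, and compute $|[a]|$, which is either infinite or $O(n)$ (Theorem~\ref{tmain}).
\item[(2)] The same holds if $M$ is finitely presented, $E$-unitary and uniformly tree-like, and in particular if $M$ is finitely presented and all its Sch\"utzenberger graphs are trees (Corollary~\ref{cmain}).
\end{itemize}

Gray, Silva and Szak\'acs \cite{GSS} proved that every finitely presented tree-like inverse monoid has decidable word problem, so one would like to replace the hypotheses of (2) by ``tree-like''. The next two results (Sections~\ref{sec:loops} and~\ref{sec:eun}) show that neither ``$E$-unitary'' nor ``uniformly'' can be omitted.
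\begin{itemize}
\item[(3)] There is a finitely presented inverse monoid with undecidable conjugacy problem in which every Sch\"utzenberger graph is a tree with loops attached (Theorem~\ref{tloops}).
\item[(4)] There is a three-generator, finitely presented, $E$-unitary, tree-like inverse monoid with undecidable conjugacy problem (Theorem~\ref{teun}).
\end{itemize}
The construction behind (4) has a consequence for groups.
\begin{itemize}
\item[(5)] It is undecidable whether two injective homomorphisms between finitely generated free groups agree on a nontrivial element (Theorem~\ref{tpcp}).
\end{itemize}

Let us place these results among earlier ones. The published version of \cite{AKK} describes $\ci$ in free inverse semigroups by means of Munn trees, and Carvalho and Monteiro \cite{CM} use this description to study conjugacy languages. The relations ``$ag=gb$ for some $g$'' and ``$a=gh$, $b=hg$ for some $g,h$'', which differ from $\ci$, were considered by Choffrut \cite{Cho} and Silva \cite{Sil}. Choffrut gave a linear-time test for the first of them in free inverse monoids.

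Margolis and Meakin \cite{MM} solved the word problem for quotients of free inverse monoids by finitely many relations between idempotents. Lohrey and Ondrusch \cite{LO} solved it in linear time, and Diekert, Lohrey and Ondrusch \cite{DLO} did the same for a related class of monoids over virtually free groups. As in these papers, we regard a Sch\"utzenberger graph as the closure of a finite set under local rules. The additional difficulty in the conjugacy problem is that infinite graphs must be compared without base points. The closest result in this direction is W\"achter's theorem \cite{Wac} that unrooted isomorphism of deterministic context-free trees is NL-complete.

Result (3) adapts Mihailova's fibre product \cite{Mih}. For (4) and (5) we use Conway's arithmetic machines \cite{Con} and Bennett's method of recording a computation and then undoing it \cite{Ben}. Carvalho \cite{Car} recently proved that the Post correspondence problem for free groups is undecidable, even if one of the two homomorphisms is injective. Our proof of (5) does not use his theorem.

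We end this section by translating conjugacy into the language of graphs. Let $M=\Inv\langle X\mid R\rangle$. A \emph{word} is a word over $X\cup X\inv$, and we use the same letter for a word and the element it represents. An \emph{$X$-graph} has edges labelled by $X\cup X\inv$, occurring in inverse pairs, with at most one edge of each label leaving each vertex. We write $p\cdot w$ for the end of the path labelled $w$ from $p$, if there is one. Morphisms preserve labels, so two morphisms from a connected $X$-graph that agree at one vertex are equal. An $X$-graph is \emph{$R$-closed} if, for every vertex $p$ and every relation $r=s$ in $R$, the vertices $p\cdot r$ and $p\cdot s$ are both undefined or are equal. In that case $M$ acts on the vertices by partial injections.

The \emph{Sch\"utzenberger graph} $\Gamma(a)$ has vertex set $\{s\in M:ss\inv=aa\inv\}$, with an edge labelled $x$ from $s$ to $sx$ whenever both are vertices. Its \emph{roots} are $\alpha=aa\inv$ and $\omega=a$. We use the following facts \cite{Ste}.
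\begin{itemize}
\item[(S1)] $\Gamma(a)$ is connected and $R$-closed, and $\alpha\cdot a=\omega$.
\item[(S2)] If $p\cdot a$ is defined in an $R$-closed graph $\Delta$, then $s\mapsto p\cdot s$ is a morphism $\Gamma(a)\to\Delta$ taking $\alpha$ to $p$.
\item[(S3)] $a=b$ if and only if $\Gamma(a)$ and $\Gamma(b)$ are isomorphic as birooted graphs.
\end{itemize}

\begin{lemma}\label{lroots}
Let $a,b,g,h\in M$, and let $\alpha,\omega$ be the roots of $\Gamma(a)$.
\begin{itemize}
\item[\rm(1)] If $\alpha\cdot g$ and $\omega\cdot h$ are defined, then $(\Gamma(a),\alpha\cdot g,\omega\cdot h)$ is isomorphic to the birooted graph $\Gamma(g\inv ah)$.
\item[\rm(2)] $g$ is a conjugator from $a$ to $b$ if and only if $\alpha\cdot g$ and $\omega\cdot g$ are defined and $(\Gamma(a),\alpha\cdot g,\omega\cdot g)$ is isomorphic to the birooted graph $\Gamma(b)$.
\end{itemize}
\end{lemma}
\begin{proof}
The vertex $\alpha\cdot g$ is defined if and only if $gg\inv a=a$, and $\omega\cdot h$ is defined if and only if $ahh\inv=a$. Suppose both hold, and put $c=g\inv ah$. Then $cc\inv=g\inv aa\inv g$, so $s\mapsto g\inv s$ is an isomorphism $\Gamma(a)\to\Gamma(c)$, with inverse $s\mapsto gs$. It takes $aa\inv g$ to $cc\inv$ and $ah$ to $c$. This proves (1).

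If $g\inv ag=b$, then $gbg\inv=a$ is equivalent to $gg\inv a=a=agg\inv$. Hence (2) follows from (1) and (S3).
\end{proof}

\section{Conjugacy in $E$-unitary inverse monoids}
\label{sec:orbit}

Let $M=\Inv\langle X\mid R\rangle$ be $E$-unitary. Its maximal group image is $G=\Gp\langle X\mid R\rangle$. We write $\bar a$ for the image of $a$ in $G$, and $\Cay(G)$ for the Cayley graph of $G$ with respect to $X$.

The map $s\mapsto\bar s$ embeds $\Gamma(a)$ in $\Cay(G)$. Indeed, if two vertices $s,s'$ have the same image, then $s\inv s'$ is idempotent, so $s'=s(s\inv s')\leq s$, and likewise $s\leq s'$. We identify $\Gamma(a)$ with its image, whose roots are $1$ and $\bar a$. By (S1) and (S2),
\begin{equation}\label{eleast}
\text{$\Gamma(a)$ is the least $R$-closed subgraph of $\Cay(G)$ containing the path labelled $a$ from $1$.}
\end{equation}
In particular, $\Gamma(a\inv)=\bar a\inv\Gamma(a)$.

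\begin{definition}
Let $K(a)$ be the connected component of $1$ in $\Gamma(a)\cap\Gamma(a\inv)$, and let $\tau(a)=(\bar a,\Gamma(a),K(a))$. The group $G$ acts on such triples by $g(\gamma,\Gamma,K)=(g\gamma g\inv,g\Gamma,gK)$.
\end{definition}

\begin{theorem}\label{torbit}
Let $M$ be $E$-unitary and $a,b\in M$.
\begin{itemize}
\item[\rm(1)] $a\ci b$ if and only if $\tau(a)=g\tau(b)$ for some $g\in G$. Every such $g$ is a vertex of $K(a)$, and the label of any path from $1$ to $g$ in $K(a)$ is a conjugator from $a$ to $b$.
\item[\rm(2)] $|[a]|$ is the number of orbits of the stabilizer of $\tau(a)$ on the vertices of $K(a)$.
\end{itemize}
\end{theorem}
\begin{proof}
By (S3), an element is determined by its triple. A word $w$ can be read from both roots of $\Gamma(a)$ if and only if it labels a path from $1$ in $K(a)$. By Lemma~\ref{lroots}, the conjugates of $a$ are the elements $c=w\inv aw$ for such words $w$.

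If the path ends at $g$, then $\bar c=g\inv\bar ag$. An isomorphism between connected subgraphs of $\Cay(G)$ is a left translation, so Lemma~\ref{lroots} gives $\Gamma(c)=g\inv\Gamma(a)$. Hence $\Gamma(c\inv)=g\inv\Gamma(a\inv)$ and $K(c)=g\inv K(a)$. Thus the triples of the conjugates of $a$ are exactly the $g\inv\tau(a)$ with $g$ a vertex of $K(a)$.

If $\tau(a)=g\tau(b)$ for some $g\in G$, then $g$ lies in $gK(b)=K(a)$, and (1) follows. Statement (2) holds because $g\inv\tau(a)=h\inv\tau(a)$ if and only if $hg\inv$ fixes $\tau(a)$.
\end{proof}

In a free inverse monoid the stabilizer is trivial, so $|[a]|$ is the number of vertices common to the Munn trees of $a$ and $a\inv$. This special case can also be read off from \cite[Thm.~7.9]{AKK}.

\section{Conjugacy over virtually free groups}
\label{sec:vf}

In this section we solve the orbit problem of Theorem~\ref{torbit} in linear time when $G$ is virtually free. We encode a triple as a colouring of a tree, and show that such a colouring either has a canonical centre or is a translate of one of finitely many standard colourings. Our algorithms contain finitely many constants and tables that depend only on the presentation.

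\subsection{Closed patterns}
Let $F$ be a free group with a finite basis, let $T$ be its Cayley tree, and let $\Sigma$ be a finite set of \emph{colours}. In this subsection $x$ denotes a basis element or its inverse.

A \emph{pattern} is a subset $S$ of $F\times\Sigma$. We say that $(p,\sigma)$ lies \emph{over} $p$, and put $S(p)=\{\sigma:(p,\sigma)\in S\}$. The group $F$ acts on patterns by left translation. A \emph{rule} $A\Rightarrow z$ consists of a finite pattern $A$ and an element $z\in F\times\Sigma$. Fix a finite set of rules. A pattern $S$ is \emph{closed} if $fA\subseteq S$ implies $fz\in S$, for every rule and every $f\in F$. The least closed pattern containing $P$ is denoted by $\cl(P)$.

We may assume that the rules are \emph{local}, meaning that each lies over one vertex or two adjacent vertices. To see this, take a ball $B$ about $1$ over which all the rules lie. Replace $\Sigma$ by $B\times\Sigma$, and $S$ by
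\[
S^\sharp=\{(p,(w,\sigma)):(pw,\sigma)\in S\}.
\]
The patterns of this form are those closed under the local rules $(1,(xw,\sigma))\Leftrightarrow(x,(w,\sigma))$, where $xw$ ranges over the nonempty reduced words in $B$. Each original rule becomes a rule over the vertex $1$. The closure of $\{(p,(1,\sigma)):(p,\sigma)\in P\}$ under the new rules is then $\cl(P)^\sharp$, and $S\mapsto S^\sharp$ is injective and commutes with translation.

\begin{lemma}\label{lhalf}
Let $(p,q)$ be an edge of $T$, and let $W$ be the half-tree on the side of $q$. If no element of $P$ lies over $W$ and $S=\cl(P)$, then $S$ agrees with $\cl(\{p\}\times S(p))$ over $W\cup\{p\}$.
\end{lemma}
\begin{proof}
Let $S'=\cl(\{p\}\times S(p))$. Then $S'\subseteq S$ and $S'(p)=S(p)$. Consider the pattern that agrees with $S'$ over $W\cup\{p\}$ and with $S$ over $F\setminus W$. It is closed, since each translate of a rule lies over one of these two sets. It contains $P$, and therefore contains $S$.
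\end{proof}

\begin{definition}
For $A\subseteq\Sigma$, let $S_A=\cl(\{1\}\times A)$ and $A^x=S_A(x)$. Call $A$ \emph{saturated} if $S_A(1)=A$. Let $S$ be a closed pattern. An oriented edge $(p,px)$ is a \emph{defect} of $S$ if $S(px)\neq S(p)^x$. A vertex $p$ is a \emph{source} of $S$ if no defect points away from $p$.
\end{definition}

Every value $S(p)$ of a closed pattern is saturated. By Lemma~\ref{lhalf}, $p$ is a source of $pS_A$. A closed pattern with source $p$ is determined by its value at $p$, by induction on the distance from $p$. Hence
\begin{equation}\label{esource}
\text{$p$ is a source of $S$}\quad\iff\quad S=pS_{S(p)}.
\end{equation}

A finite pattern $P$ will always be given together with a finite subtree $U$ that contains $1$ and over which $P$ lies.

\begin{lemma}\label{lcentre}
Let $S=\cl(P)$, with $P$ and $U$ as above.
\begin{itemize}
\item[\rm(1)] The part of $S$ over $U$ can be computed in time $O(|U|)$.
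\item[\rm(2)] If $S$ has no source in $U$, then it has no source. In that case there is a set $\cen(S)\subseteq U$ of one or two vertices, depending only on $S$, with $\cen(fS)=f\cen(S)$ for all $f\in F$.
\item[\rm(3)] In time $O(|U|)$ one can find either a source of $S$ or the set $\cen(S)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S'$ be the least subset of $U\times\Sigma$ that contains $P$, is closed under the translates of rules lying over $U$, and has every $S'(p)$ saturated. These conditions are $O(|U|)$ propositional Horn clauses of bounded size, so $S'$ can be computed in linear time \cite{DG}. Clearly $S'\subseteq S$. Over each half-tree attached to $U$ at a vertex $p$, extend $S'$ by $pS_{S'(p)}$. The extension is closed because the rules are local, so it contains $S$. This proves (1).

By Lemma~\ref{lhalf}, an edge outside $U$ that points away from $U$ is not a defect. So only finitely many defects point away from a given vertex $p$, and they all lie in $U$ if $p\in U$. Let $\rho(p)$ be the largest distance from $p$ to the head of such a defect, with $\rho(p)=0$ if $p$ is a source.

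Suppose that $\rho$ is positive on $U$. Let $p\notin U$, and let $p'$ be the nearest vertex of $U$. Every defect pointing away from $p'$ also points away from $p$, so $\rho(p)>\rho(p')$. Thus there is no source, and the set $\cen(S)$ on which $\rho$ is minimal lies in $U$. Its definition does not involve $P$ or $U$, and is compatible with translation.

Suppose that a vertex $r$ lies strictly between two vertices of $\cen(S)$. A defect realizing $\rho(r)$ lies in a single branch at $r$, and this branch misses one of the two vertices, say $p$. Then $\rho(p)>\rho(r)$, a contradiction. Hence $\cen(S)$ has at most two vertices, which proves (2).

For (3), use (1) to mark the defects in $U$. For an oriented edge $(p,q)$ of $U$, let $\rho(p,q)$ be the largest distance from $p$ to the head of a defect that points away from $p$ and lies in the branch at $p$ through $q$, or $-\infty$ if there is none. This is the maximum of the numbers $1+\rho(q,r)$, for neighbours $r\neq p$ of $q$ in $U$, and of the number $1$ if $(p,q)$ is a defect. One pass from the leaves to the vertex $1$ and one pass back compute all these numbers, and hence $\rho$ on $U$.
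\end{proof}

Two closures are equal if and only if they agree over a subtree carrying both generating patterns. So Lemma~\ref{lcentre}(1) also allows us to test $\cl(P)=f\cl(P')$ in time $O(|U|+|U'|+|f|)$.

\begin{lemma}\label{lstab}
For saturated $A$, the stabilizer $H_A$ of $S_A$ in $F$ is finitely generated.
\end{lemma}
\begin{proof}
Form a finite graph whose vertices are the saturated sets, with an edge labelled $x$ from $B$ to $B'$ whenever $B^x=B'$ and $(B')^{x\inv}=B$. By \eqref{esource}, $hS_A=S_A$ if and only if $h$ is a source of $S_A$ and $S_A(h)=A$. The vertex $1$ is a source. The edges pointing away from $h$ are those pointing away from $1$, except that the edges between $1$ and $h$ are reversed. So $h$ is a source if and only if none of these reversed edges is a defect. It follows that $h\in H_A$ if and only if the reduced word $h$ labels a closed path at $A$. Thus $H_A$ is the image of the fundamental group of a finite graph.
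\end{proof}

For each pair of saturated sets $A,B$, we record whether some $h\in F$ satisfies $hS_B=S_A$. If so, we fix one such element $h_{AB}$. The set of all of them is then $H_Ah_{AB}$.

\subsection{Encoding the triples}\label{sub:enc}
Let $M=\Inv\langle X\mid R\rangle$ be $E$-unitary, with $X$ and $R$ finite and $G$ virtually free. Fix a free normal subgroup $F$ of finite index in $G$, and a transversal $\mathcal C$ containing $1$. Reidemeister--Schreier rewriting puts any word in the form $fc$, with $f\in F$ and $c\in\mathcal C$, in linear time. In particular it solves the word problem of $G$.

A \emph{cell} is a vertex or an oriented edge of $\Cay(G)$. We say that the vertex $fc$ and the edges leaving it lie over $f$. Since $F$ acts freely on cells with finitely many orbits, three disjoint copies of the set of cells form a set $F\times\Sigma$. Take the following rules and all their $G$-translates.
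\begin{itemize}
\item In each copy, an edge implies its inverse and its two ends.
\item In copies 1 and 2, the cells of the path labelled by one side of a relation imply the cells of the path labelled by the other side, from the same vertex.
\item A vertex in copy 3, together with an edge leaving it that is present in both copies 1 and 2, implies that edge in copy 3.
\end{itemize}
These are finitely many rules up to translation by $F$. By \eqref{eleast}, the triple of graphs $(g\Gamma(a),g\Gamma(a\inv),gK(a))$ is the closure of the path labelled $a$ from $g$ in copy 1, the path labelled $a\inv$ from $g$ in copy 2, and the vertex $g$ in copy 3.

Elements of finite order can be encoded too. The group $G$ is hyperbolic, so it has finitely many conjugacy classes of elements of finite order, and its centralizers are finitely generated \cite[Ch.~III.$\Gamma$]{BH}. Let $\gamma_1,\dots,\gamma_m$ represent the $F$-conjugacy classes of elements of finite order in $G$. Add new colours $\kappa_i$ and the rules $(1,\kappa_i)\Rightarrow(z^{\pm1},\kappa_i)$, where $z$ runs through a finite generating set of $C_F(\gamma_i)$. If $\gamma=p\gamma_ip\inv$ with $p\in F$, then the closure of $\{(p,\kappa_i)\}$ is
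\begin{equation}\label{ekappa}
\{f\in F:f\gamma_if\inv=\gamma\}\times\{\kappa_i\}.
\end{equation}
In a fixed hyperbolic group one can decide conjugacy and find a conjugating element in linear time \cite[Thm.~1]{BuH}. We apply this to $\gamma$ and each $\gamma_j$, write the conjugating element in the form $fc$, and adjust it by an element taken from a finite table. In this way we find $i$ and $p$, or learn that $\gamma$ has infinite order, in linear time.

For a triple $\tau=(\gamma,\Gamma,K)$ of the form $g\tau(a)$, let $S(\tau)$ be the pattern consisting of $(\Gamma,\gamma\inv\Gamma,K)$ and, if $\gamma$ has finite order, the set \eqref{ekappa}. We make the rules local as above, without changing the notation. The construction has the following properties, where $\tau'=(\gamma',\Gamma',K')$ is a second such triple and $f\in F$.
\begin{itemize}
\item[(P1)] $\tau=f\tau'$ if and only if $S(\tau)=fS(\tau')$ and $\gamma=f\gamma'f\inv$. If $\gamma$ or $\gamma'$ has finite order, the second condition follows from the first.
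\item[(P2)] For $c\in\mathcal C$ and a word $a$, one can compute $P$ and $U$ with $S(c\tau(a))=\cl(P)$ in time $O(|a|+1)$.
\item[(P3)] The part of $K$ over a vertex $p$ can be read from $S(\tau)(p)$. In particular, the vertices of $K$ correspond to the elements of $S(\tau)$ with colours in a fixed set $\Sigma_K$.
\end{itemize}

Since $F$ is normal and roots in $F$ are unique, we also have:
\begin{equation}\label{eroots}
\text{if a nonzero power of $h\in F$ commutes with $\gamma\in G$, then so does $h$.}
\end{equation}

\begin{lemma}\label{lsub}
Fix a finitely generated subgroup $H$ of $F$. Given $\gamma,\gamma'\in G$ of infinite order, one can find $h\in H$ with $h\gamma'h\inv=\gamma$, or decide that there is none, in linear time.
\end{lemma}
\begin{proof}
By Marshall Hall's theorem \cite[Ch.~I.3]{LS}, a basis of $H$ extends to a basis of a subgroup $F_1$ of finite index in $F$. Fix $N\geq1$ with $g^N\in F_1$ for all $g\in G$. Rewrite $\gamma^N$ and $(\gamma')^N$ as nonempty reduced words $\xi$ and $\eta$ in this basis.

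We first look for $h\in H$ with $h\eta h\inv=\xi$. There is none if exactly one of $\xi,\eta$ lies in $H$. If both do, this is a conjugacy problem in the free group $H$, which is solved in linear time as above. If neither does, the only candidate is $\xi_0\eta_0\inv$, where $\xi_0$ and $\eta_0$ are the longest prefixes of $\xi$ and $\eta$ that lie in $H$.

Suppose we have found a solution $h$, and let $h'\in H$ be another. Then $h\inv h'$ commutes with $\eta\neq1$ in $F$, so a nonzero power of it is a power of $\eta$. By \eqref{eroots}, $h\inv h'$ commutes with $\gamma'$. Thus all solutions conjugate $\gamma'$ to the same element, and it remains to test whether $h\gamma'h\inv=\gamma$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{tmain}
Let $M$ be a finitely presented $E$-unitary inverse monoid whose maximal group image is virtually free. There is an algorithm that takes words $a,b$ of total length $n\geq1$, runs in time $O(n)$, and
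\begin{itemize}
\item[\rm(1)] decides whether $a\ci b$;
\item[\rm(2)] if so, returns a word of length $O(n)$ that is a conjugator from $a$ to $b$;
\item[\rm(3)] returns $|[a]|$, which is either infinite or $O(n)$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) By Theorem~\ref{torbit}, it suffices to decide for each $c\in\mathcal C$ whether $\tau(a)=fc\tau(b)$ for some $f\in F$. Put $S=S(\tau(a))$, $S'=S(c\tau(b))$ and $\gamma'=c\bar bc\inv$. We use (P1) throughout. There is no solution if exactly one of $\bar a,\gamma'$ has finite order, so assume that this is not the case. Apply (P2) and Lemma~\ref{lcentre} to $S$ and $S'$. If exactly one of them has a source, there is no solution.

Suppose neither has a source. A solution $f$ takes $\cen(S')$ to $\cen(S)$. This leaves at most two candidates, each of length $O(n)$, and we test them.

Suppose both have sources, so that $S=pS_A$ and $S'=qS_B$ by \eqref{esource}. If $h_{AB}$ does not exist, there is no solution. Otherwise the solutions of $S=fS'$ are the elements $f=phh_{AB}q\inv$ with $h\in H_A$. If $\bar a$ has finite order, any of these will do. If not, we need
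\[
h\,(h_{AB}q\inv\gamma'qh_{AB}\inv)\,h\inv=p\inv\bar ap\qquad\text{with }h\in H_A,
\]
and this is solved by Lemmas~\ref{lstab} and~\ref{lsub}.

(2) We now have $g=fc$, of length $O(n)$, with $\tau(a)=g\tau(b)$. We need a path from $1$ to $g$ in $K=K(a)$, and one exists by Theorem~\ref{torbit}. Enlarge the subtree $U$ used for $S$ so that it contains $f$.

Consider a maximal subpath whose vertices lie over a single half-tree $W$ attached to $U$. Adjacent vertices of $\Cay(G)$ lie over vertices of $T$ at bounded distance, so both ends of the subpath lie over vertices at bounded distance from the root of $W$. By Lemma~\ref{lhalf} and (P3), there are only finitely many possibilities, up to translation, for the part of $K$ over $W$ together with these two ends. Hence the ends are joined in $K$ by a path of bounded length.

It follows that $1$ and $g$ are joined in the part of $K$ over a neighbourhood of $U$ of fixed radius. This part has $O(n)$ cells. We compute it by Lemma~\ref{lcentre}(1) and find a path by breadth-first search.

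(3) Let $Z$ be the stabilizer of $\tau(a)$ in $G$, and let $k$ be the number of orbits of $Z_0=Z\cap F$ on the vertices of $K$. The action of $Z$ on vertices is free, so $|[a]|=k/[Z:Z_0]$ by Theorem~\ref{torbit}. The index $[Z:Z_0]$ is the number of $c\in\mathcal C$ for which the procedure in (1) succeeds when $b=a$. It remains to compute $k$. By (P1), $Z_0$ consists of the elements of $F$ that stabilize $S$ and commute with $\bar a$.

Suppose $S$ has no source. Then $Z_0$ preserves the finite nonempty set $\cen(S)$, and so is trivial. Thus $k$ is the number of elements of $S$ with colours in $\Sigma_K$. We count those over $U$ directly. By Lemma~\ref{lhalf}, the number over a half-tree attached by an edge $(p,px)$ depends only on $S(p)$ and $x$, so it can be read from a finite table. Hence $k$ is infinite or $O(n)$.

Suppose $S=pS_A$, and test whether the generators of $pH_Ap\inv$ commute with $\bar a$. If they do, then $Z_0=pH_Ap\inv$. In this case $k$ is the number of $H_A$-orbits of elements of $S_A$ with colours in $\Sigma_K$, which depends only on $A$ and can be read from a finite table. If they do not, then $Z_0$ has infinite index in $pH_Ap\inv$ by \eqref{eroots}. Since $pH_Ap\inv$ acts freely on the vertices of $K$, the number $k$ is then infinite.
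\end{proof}

The order of the running time cannot be improved in general, since already in an infinite cyclic group the whole input must be read.

\begin{corollary}\label{cmain}
The conclusions of Theorem~\ref{tmain} hold for every finitely presented inverse monoid that is $E$-unitary and uniformly tree-like. In particular, they hold for every finitely presented inverse monoid whose Sch\"utzenberger graphs are all trees.
\end{corollary}
\begin{proof}
Let $M$ be $E$-unitary, with all its Sch\"utzenberger graphs $\delta$-tree-like. Take a geodesic and an arbitrary path from $1$ to $g$ in $\Cay(G)$, with labels $w_1$ and $w_2$. Both lie in the subgraph $\Gamma(w_1w_2\inv)$, and the first is a geodesic there. So each of its vertices is within distance $\delta$ of the second. Thus $\Cay(G)$ is quasi-isometric to a tree, and $G$ is virtually free \cite[Thm.~20.45]{DK}.

Suppose all the graphs are trees. For each relation $r=s$, the words $r$ and $s$ label paths with the same ends in the tree $\Gamma(r)$, so they are equal in the free group. Hence $G$ is free on $X$. A word that freely reduces to the empty word is idempotent, so $M$ is $E$-unitary.
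\end{proof}

\section{Conjugacy and trees with loops}
\label{sec:loops}

A \emph{tree with loops} is a graph that becomes a tree when its loops are deleted. Such a graph is $0$-tree-like. We will show that allowing loops in the last statement of Corollary~\ref{cmain} can make conjugacy undecidable.

Fix a finite connected simplicial $2$-complex whose fundamental group $Q$ has undecidable word problem. Let $B_1$ be its $1$-skeleton, with a base vertex $o$. For each triangle $\theta$ choose a vertex $p_\theta$ of $\theta$. Let $B_2$ be a copy of $B_1$ to which we add, for each $\theta$, a pendant edge from $p_\theta$ to a new vertex $h_\theta$. Orient the edges of both graphs. We identify $\pi_1(B_1,o)$ and $\pi_1(B_2,o)$ with the same free group $\Phi$.

Let $D$ be the subgraph of the Cartesian product of $B_1$ and $B_2$ that consists of
\begin{itemize}
\item the path $(p,p),(q,p),(q,q)$, for each edge $p\to q$ of $B_1$;
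\item the edge from $(p_\theta,p_\theta)$ to $(p_\theta,h_\theta)$ and the cycle $\partial\theta\times\{h_\theta\}$, for each triangle $\theta$.
\end{itemize}

\begin{lemma}\label{lmih}
For $g\in\Phi$, the pair $(g,1)$ lies in the image of $\pi_1(D,(o,o))$ in $\Phi\times\Phi$ if and only if $g=1$ in $Q$.
\end{lemma}
\begin{proof}
The graph $D$ is a subdivision of $B_1$ with one cycle attached by an edge for each $\theta$. So the image is generated by the diagonal and by pairs $(r_\theta,1)$, where $r_\theta$ is a conjugate of the boundary of $\theta$. The $r_\theta$ normally generate the kernel of $\Phi\to Q$. Hence the image consists of all pairs whose entries are equal in $Q$.
\end{proof}

From now on we regard $B_1$ and $B_2$ as disjoint, with base vertices $o_1$ and $o_2$. Let $X_i$ be the set of edges of $B_i$, and label each edge by itself. Label the edges $x\times\{q\}$ and $\{p\}\times y$ of $D$ by $x$ and $y$, respectively. For each edge $x\times\{q\}$ of $D$, add to $B_2$ a loop labelled $x$ at $q$. For each edge $\{p\}\times y$ of $D$, add to $B_1$ a loop labelled $y$ at $p$. Call the resulting graphs $B_1^+$ and $B_2^+$. A word over $(X_1\cup X_2)^{\pm1}$ can be read both from $o_1$ in $B_1^+$ and from $o_2$ in $B_2^+$ if and only if it can be read from $(o_1,o_2)$ in $D$.

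Let $M_1$ be the inverse monoid generated by $X_1\cup X_2$, a letter $t$, and a letter $e_p$ for each vertex $p$ of $B_1$ or $B_2$, with the following set $R_1$ of relations:
\begin{align*}
&e_p^2=e_p &&\text{for each vertex $p$;}\\
&e_p=xe_qx\inv,\quad e_q=x\inv e_px &&\text{for each edge $x\colon p\to q$ of $B_1$ or $B_2$;}\\
&e_py=e_p &&\text{for each added loop, with label $y$ and vertex $p$.}
\end{align*}

\begin{lemma}\label{ltwl}
Every Sch\"utzenberger graph of $M_1$ is a tree with loops.
\end{lemma}
\begin{proof}
Let $\Gamma$ be such a graph. Delete its loops, take the universal cover, and restore the loops at all lifts of their vertices. This gives a tree with loops $\widetilde\Gamma$ that covers $\Gamma$.

Every edge labelled $e_p$ in $\Gamma$ is a loop, because $e_p$ is idempotent. So a path labelled by either side of a relation is closed, and when its loops are deleted it becomes empty or an edge followed by its inverse. Such a path lifts to closed paths, and hence $\widetilde\Gamma$ is $R_1$-closed. By (S2) there is a morphism $\Gamma\to\widetilde\Gamma$ taking $\alpha$ to one of its lifts. Its composite with the covering map fixes $\alpha$, and so is the identity. Thus $\Gamma$ embeds in $\widetilde\Gamma$.
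\end{proof}

\begin{theorem}\label{tloops}
The finitely presented inverse monoid $M_1$ is uniformly tree-like, and all its Sch\"utzenberger graphs are trees with loops. It is undecidable whether a given word represents a conjugate of the fixed element $a=e_{o_1}te_{o_2}$.
\end{theorem}
\begin{proof}
The first sentence follows from Lemma~\ref{ltwl}. Let $T_i$ be the universal cover of $B_i$, with the loops of $B_i^+$ lifted to it and a loop labelled $e_p$ at every lift of each vertex $p$. Form $\Delta$ from $T_1$ and $T_2$ by adding an edge labelled $t$ from a lift $\alpha$ of $o_1$ to a lift $\omega$ of $o_2$.

The graph $\Delta$ is $R_1$-closed and $\alpha\cdot a=\omega$, so (S2) gives a root-preserving morphism $\Gamma(a)\to\Delta$. Conversely, suppose that a vertex of $\Gamma(a)$ has a loop $e_p$. The relations show that it has all the loops present at $p$ in $B_i^+$. They also show that each edge of $B_i$ from $p$ to a neighbour $q$ can be read from it, and leads to a vertex with a loop $e_q$. This gives a root-preserving morphism $\Delta\to\Gamma(a)$. The two morphisms are mutually inverse, so $\Gamma(a)=\Delta$.

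Let $g$ be the label of a closed path at $o_1$ in $B_1$. By Lemma~\ref{lroots}(1), the birooted graph of $g\inv a$ is $(\Delta,\alpha\cdot g,\omega)$. The graph $\Delta$ has only one edge labelled $t$, so it has no nontrivial automorphism. By Lemma~\ref{lroots}(2), $a\ci g\inv a$ if and only if some word $w$ satisfies
\[
\alpha\cdot w=\alpha\cdot g\quad\text{and}\quad\omega\cdot w=\omega.
\]
None of the letters $t$, $t\inv$, $e_p^{\pm1}$ can be read both from a vertex of $T_1$ and from a vertex of $T_2$. By considering the first occurrence, we see that $w$ contains none of them. The two equations therefore say that $w$ labels a closed path at $(o_1,o_2)$ in $D$ whose image in $\Phi\times\Phi$ is $(g,1)$. By Lemma~\ref{lmih}, $a\ci g\inv a$ if and only if $g=1$ in $Q$.
\end{proof}

\section{Conjugacy in tree-like $E$-unitary monoids}
\label{sec:eun}

In this section $F$ is the free group on $\{c,d\}$. We first simulate a computation by an equation involving two injective homomorphisms into $F$, and then turn this equation into a conjugacy problem.

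\subsection{A reversible machine}
We use the following form of Conway's theorem \cite{Con}. There are an integer $m\geq2$, a proper subset $I$ of $\{0,\dots,m-1\}$, and pairs of coprime positive integers $k_i,l_i$ for $i\in I$, with these properties.
\begin{itemize}
\item If $n$ is a positive integer and $n\equiv i\pmod m$ with $i\in I$, then $\varphi(n)=l_in/k_i$ is an integer. For the other residues $\varphi(n)$ is undefined.
\item It is undecidable whether a given positive integer $n$ \emph{halts}, that is, whether iterating $\varphi$ from $n$ reaches an integer at which $\varphi$ is undefined.
\end{itemize}
(Take a FRACTRAN program that simulates a universal register machine, and let $m$ be a common multiple of its denominators.)

We build a finite directed graph in which every vertex $\nu$ carries a pair $(k_\nu,l_\nu)$ of positive integers. Every edge $\vep$ carries a \emph{tail pair} $(r_\vep,s_\vep)$ and a \emph{head pair} $(r'_\vep,s'_\vep)$ of integers. The \emph{forward part} has the vertices
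\[
\sT\ (m,m),\qquad \sU_i\ (1,m),\qquad \sV_i\ (k_i,l_i),\qquad \sW\ (m,m)\qquad(i\in I)
\]
and the following edges, where $i\in I$.
\begin{center}
\begin{tabular}{c|cccc}
edge & $\sT\to\sU_i$ & $\sU_i\to\sV_i$ & $\sV_i\to\sW$ & $\eta\colon\sW\to\sT$\\ \hline
tail pair & $(i,i)$ & $(0,i)$ & $(0,0)$ & $(0,0)$\\
head pair & $(0,0)$ & $(0,0)$ & $(i,i)$ & $(0,0)$
\end{tabular}
\end{center}
The \emph{mirror part} has a vertex $\nu^*$ with pair $(l_\nu,k_\nu)$ for each forward vertex $\nu$. For each forward edge $\vep\colon\mu\to\nu$, it has an edge $\vep^*\colon\nu^*\to\mu^*$ with tail pair $(s'_\vep,r'_\vep)$ and head pair $(s_\vep,r_\vep)$.

Finally, for each $i\in\{0,\dots,m-1\}\setminus I$ we add a vertex $\sZ_i=\sZ_i^*$ with pair $(1,1)$. We add an edge $\sT\to\sZ_i$ with tail pair $(i,i)$ and head pair $(0,0)$, and its mirror image $\sZ_i\to\sT^*$. Thus $*$ extends to an involution of the whole graph that reverses edges. There is no directed path from $\sT^*$ to $\sT$. By inspection, the graph has the following property.
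\begin{itemize}
\item[(R)] At each vertex $\nu$, the tail pairs of the outgoing edges have first entries distinct modulo $k_\nu$ and second entries distinct modulo $l_\nu$. The same is true of the head pairs of the incoming edges.
\end{itemize}

A \emph{configuration} $(\vep;n,h)$ consists of an edge and two integers. There is a \emph{step} $(\vep;n,h)\to(\zeta;h,n')$ if $\vep$ enters a vertex $\nu$, the edge $\zeta$ leaves $\nu$, and for some $j\in\mathbb Z$,
\begin{equation}\label{estep}
n=r'_\vep+jk_\nu+r_\zeta,\qquad n'=s'_\vep+jl_\nu+s_\zeta.
\end{equation}
By (R), at most one step is possible from each configuration. The map $(\vep;n,h)\mapsto(\vep^*;h,n)$ reverses steps.

\begin{lemma}\label{lrun}
Let $n\geq1$. The run from $(\eta;n,1)$ reaches $(\eta^*;1,n)$ if and only if $n$ halts. It never returns to $(\eta;n,1)$.
\end{lemma}
\begin{proof}
Let $n\equiv i\pmod m$ with $0\leq i<m$. If $i\in I$, the four steps from $(\eta;n,h)$ pass through $\sT,\sU_i,\sV_i,\sW$. They produce in turn the pairs
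\[
(h,n),\quad(n,mh+i),\quad(mh+i,\varphi(n)),\quad(\varphi(n),mh+i),
\]
and end at $(\eta;\varphi(n),mh+i)$. If $i\notin I$, three steps through $\sT,\sZ_i,\sT^*$ lead to $(\eta^*;h,n)$.

So if $n$ does not halt, the run from $(\eta;n,1)$ stays in the forward part. If $n$ halts, the run reaches some $(\eta;\hat n,\hat h)$ and then $(\eta^*;\hat h,\hat n)$. From there the mirror image of the forward run leads to $(\eta^*;1,n)$. The last statement holds because $mh+i>h$ for $h\geq1$.
\end{proof}

Add a loop $\lambda_\nu$ at each vertex, and call the resulting graph $\Theta$. We keep the word ``edge'' for the original edges. Define two labellings of the paths of $\Theta$ by elements of $F$:
\[
u(\lambda_\nu)=c^{k_\nu},\qquad v(\lambda_\nu)=c^{l_\nu},\qquad
u(\vep)=c^{r_\vep}dc^{r'_\vep},\qquad v(\vep)=c^{s_\vep}dc^{s'_\vep}.
\]
Paths may traverse loops and edges backwards, and labels are then inverted. A reduced path has the form $z=\lambda^{j_0}\vep_1^{\sigma_1}\lambda^{j_1}\cdots\vep_k^{\sigma_k}\lambda^{j_k}$, with \emph{signs} $\sigma_i=\pm1$. Its labels have the form
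\begin{equation}\label{elabels}
u(z)=c^{n_0}d^{\sigma_1}c^{n_1}\cdots d^{\sigma_k}c^{n_k},\qquad
v(z)=c^{n'_0}d^{\sigma_1}c^{n'_1}\cdots d^{\sigma_k}c^{n'_k}.
\end{equation}

\begin{lemma}\label{lsign}
Let $z$ be a reduced path in $\Theta$.
\begin{itemize}
\item[\rm(1)] No letter $d^{\pm1}$ cancels in \eqref{elabels}. If $z$ is nonempty, then $u(z)\neq1$ and $v(z)\neq1$.
\item[\rm(2)] Let $p,q$ be positive words in $c,d$, each containing $d$ exactly twice. If $k\geq2$ and $p\,v(z)=u(z)\,q$, then all signs of $z$ are equal.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $\sigma_i=1$ and $\sigma_{i+1}=-1$, with $\nu$ the vertex between the two edges. Then $n_i=r'_{\vep_i}+j_ik_\nu-r'_{\vep_{i+1}}$. By (R), this vanishes only if $\vep_i=\vep_{i+1}$ and $j_i=0$, which is impossible in a reduced path. The opposite change of sign and the labelling $v$ are treated in the same way. If $k=0$ and $z$ is nonempty, both labels are nonzero powers of $c$. This proves (1).

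For (2), the same number of pairs of letters $d^{\pm1}$ must cancel on the two sides, and this number is $0$, $1$ or $2$. Compare the sequences of exponents of the remaining letters $d^{\pm1}$. If no pair cancels, then $(1,1,\sigma_1,\dots,\sigma_k)=(\sigma_1,\dots,\sigma_k,1,1)$, so all signs are $1$. If one pair cancels, then $\sigma_1=-1$ and $(1,\sigma_2,\dots,\sigma_k)=(\sigma_1,\dots,\sigma_{k-1},1)$, which is impossible. If two pairs cancel, then $\sigma_1=\sigma_2=-1$ and $(\sigma_3,\dots,\sigma_k)=(\sigma_1,\dots,\sigma_{k-2})$, so all signs are $-1$.
\end{proof}

For $n\geq1$, put $p_n=c^ndcd$ and $q_n=dcdc^n$.

\begin{lemma}\label{leq}
Some path $z$ from $\sT$ to $\sT^*$ in $\Theta$ satisfies $p_nv(z)=u(z)q_n$ if and only if $n$ halts.
\end{lemma}
\begin{proof}
We may take $z$ reduced, and then $k\geq2$. There is no directed path from $\sT^*$ to $\sT$, so Lemma~\ref{lsign} shows that all signs of a solution are $1$. For a path with all signs $1$, the equation says that
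\[
(n,1,n'_0,\dots,n'_k)=(n_0,\dots,n_k,1,n).
\]
Put $\vep_0=\eta$ and $\vep_{k+1}=\eta^*$. The pairs carried by these two edges are zero, so for $0\leq i\leq k$ the numbers $n_i,n'_i$ satisfy \eqref{estep} with $\vep=\vep_i$, $\zeta=\vep_{i+1}$ and $j=j_i$. Solutions therefore correspond to runs
\[
(\eta;n,1)\to(\vep_1;1,n'_0)\to(\vep_2;n'_0,n'_1)\to\cdots\to(\eta^*;1,n).
\]
The result follows from Lemma~\ref{lrun}.
\end{proof}

\subsection{The monoid}
Let $\Phi=\pi_1(\Theta,\sT)$, a finitely generated free group. By Lemma~\ref{lsign}, $u$ and $v$ induce injective homomorphisms $\Phi\to F$. Fix a basis $Y$ of $\Phi$, and let
\[
M_2=\Inv\langle\,c,d,t\mid cc\inv=c\inv c=dd\inv=d\inv d=1,\ \ v(y)t=tu(y)\ \ (y\in Y)\,\rangle.
\]
Since $c$ and $d$ are units, $v(y)t=tu(y)$ holds in $M_2$ for all $y\in\Phi$. The maximal group image $G$ is the HNN extension of $F$ in which $tu(y)t\inv=v(y)$.

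\begin{lemma}\label{lhnn}
The monoid $M_2$ is $E$-unitary and tree-like. For a word $w$, the graph $\Gamma(w)$ is the subgraph of $\Cay(G)$ induced on the cosets $gF$ visited by the path labelled $w$ from $1$.
\end{lemma}
\begin{proof}
Let $w$ be a word with $\bar w=1$. We show that $w$ is idempotent, by induction on the number of letters $t^{\pm1}$. If there are none, then $w=1$ in $F$, and so in $M_2$. Otherwise, by Britton's lemma \cite[Ch.~IV.2]{LS}, $w$ has a subword equal in $M_2$ to $tu(y)t\inv$ or $t\inv v(y)t$. In $M_2$ we have
\[
tu(y)t\inv=v(y)tt\inv\leq v(y),\qquad t\inv v(y)t=t\inv tu(y)\leq u(y).
\]
So $w\leq w'$, where $w'$ has fewer letters $t^{\pm1}$ and is trivial in $G$. Then $w'$ is idempotent, and so is $w$. Thus $M_2$ is $E$-unitary.

The edges labelled $t$ from $gF$ to $gtF$ go from $gv(y)$ to $gtu(y)$, for $y\in\Phi$. A subgraph of $\Cay(G)$ is closed under the relations if and only if it satisfies two conditions: with any vertex it contains the Cayley tree on its coset, and with any edge labelled $t$ it contains all the edges between the same two cosets. The cosets visited by $w$ form a finite subtree of the Bass--Serre tree. The description of $\Gamma(w)$ now follows from \eqref{eleast}.

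We show that $\Gamma(w)$ is quasi-isometric to a tree by adding the cosets one at a time. Suppose that $\Delta$ is obtained from a graph $\Delta_1$, already quasi-isometric to a tree, by adding the Cayley tree $T_2$ on a new coset. It is joined to $\Delta_1$ along a left coset $C$ of $u(\Phi)$ or $v(\Phi)$, and by symmetry we may assume the former. Let $A$ be the subtree of $T_2$ spanned by $C$. Since $\Phi$ is finitely generated, each vertex $p$ of $A$ is at bounded distance from some $p'\in C$. We take $p'=p$ for $p\in C$, and let $\pi(p)=p't\inv\in\Delta_1$.

If $p,q$ are adjacent in $A$, then $q'=p'u(y)$ with $u(y)$ of bounded length. Since $u$ is injective, $y$ lies in a fixed finite set. So $\pi(p)$ and $\pi(q)=\pi(p)v(y)$ are at bounded distance in $\Delta_1$.

The rest of $T_2$ consists of trees attached to $A$ at single vertices $p$. Form $\Delta'$ by attaching these trees to $\Delta_1$ at the vertices $\pi(p)$ instead. Map the vertices of $\Delta$ to those of $\Delta'$ by $\pi$ on $A$ and by the identity elsewhere. This map and the inclusion of the vertices of $\Delta'$ in $\Delta$ are both Lipschitz, and their composites move vertices a bounded distance. So $\Delta$ is quasi-isometric to $\Delta'$. Attaching trees at single vertices preserves the property of being $\delta$-tree-like, which completes the induction.
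\end{proof}

\begin{theorem}\label{teun}
The three-generator, finitely presented inverse monoid $M_2$ is $E$-unitary and tree-like, and has undecidable conjugacy problem.
\end{theorem}
\begin{proof}
In view of Lemma~\ref{lhnn}, only the last statement needs proof. We claim that for $p,q\in F$,
\begin{equation}\label{etwist}
pt\ci qt\quad\iff\quad\exists_{y\in\Phi}\ \ p\,v(y)=u(y)\,q.
\end{equation}
If such a $y$ exists, then the unit $g=u(y)$ satisfies $g\inv ptg=u(y)\inv pv(y)t=qt$, and so is a conjugator.

Conversely, let the word $g$ be a conjugator from $pt$ to $qt$. The graph $\Gamma(pt)$ consists of the cosets $F$ and $ptF$, with one root in each. The letter $t$ can be read only from the first coset, and $t\inv$ only from the second. Since $g$ can be read from both roots, it contains neither letter, so $g\in F$. In $G$ we have $tgt\inv=p\inv gq\in F$. By Britton's lemma, $g=u(y)$ and $p\inv gq=v(y)$ for some $y\in\Phi$. This proves \eqref{etwist}.

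Fix a path $z_0$ from $\sT$ to $\sT^*$. Up to free reduction, the paths from $\sT$ to $\sT^*$ are the $yz_0$ with $y\in\Phi$. By Lemma~\ref{leq} and \eqref{etwist}, $p_nt$ is conjugate to $u(z_0)q_nv(z_0)\inv t$ if and only if $n$ halts.
\end{proof}

\subsection{The Post correspondence problem}

\begin{theorem}\label{tpcp}
There are finitely generated free groups $\Phi'$ and $F'$ for which no algorithm decides, given two injective homomorphisms $\Phi'\to F'$, whether they agree on a nontrivial element.
\end{theorem}
\begin{proof}
Add to $\Theta$ a vertex $o$ and edges $\iota\colon o\to\sT$ and $\kappa\colon\sT^*\to o$. Let $\Phi'$ be the fundamental group at $o$, and let $F'$ be free on $\{c,d,e,f\}$. Given $n\geq1$, extend the labellings by
\[
u(\iota)=e,\qquad v(\iota)=ep_n,\qquad u(\kappa)=q_nf,\qquad v(\kappa)=f.
\]
A nonempty reduced closed path at $o$ is a product of segments $(\iota z\kappa)^{\pm1}$, $\iota z\iota\inv$ and $\kappa\inv z\kappa$. Here $z$ is a reduced path in $\Theta$, nonempty in the last two cases. By Lemma~\ref{lsign}(1), no letter $e^{\pm1}$ or $f^{\pm1}$ cancels in either label. So $u,v\colon\Phi'\to F'$ are injective, and they agree on a path if and only if they agree on each of its segments. For the three kinds of segment, agreement means, respectively,
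\[
p_nv(z)=u(z)q_n,\qquad p_nv(z)=u(z)p_n,\qquad q_nv(z)=u(z)q_n.
\]
By Lemma~\ref{leq}, it suffices to show that the last two equations have no nonempty reduced solutions.

Consider the second equation, where $z$ is closed at $\sT$. We cannot have $k=0$, since no nonzero power of $c$ commutes with $p_n$. So $k\geq2$. By Lemma~\ref{lsign}(2), after inverting $z$ if necessary, we may assume that all signs are $1$. Then $\vep_k=\eta$ and $n_k=n'_k$, and the equation says that
\[
(n,1,n'_0,\dots,n'_k)=(n_0,\dots,n_{k-1},n_k+n,1,0).
\]
Hence $n_k=0$. As in the proof of Lemma~\ref{leq}, we obtain a run of $k$ steps from $(\eta;n,1)$ to itself. This contradicts Lemma~\ref{lrun}.

Finally, consider the anti-automorphism of $F$ that fixes $c$ and $d$. It exchanges $p_n$ with $q_n$, and $u(z)$ with $v(z^*)$, where $z^*$ is the mirror image of the path $z$. So it turns a solution $z$ of the third equation into a solution $z^*$ of the second.
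\end{proof}

\section{Problems}
\label{sec:problems}

Theorems~\ref{tloops} and~\ref{teun} show that the hypotheses of Corollary~\ref{cmain} cannot be dropped. They do not show that Theorem~\ref{tmain} characterizes virtually free groups, and we have not settled this.

\begin{prob}
Let $G$ be a finitely presented group that is not virtually free. Is $G$ the maximal group image of a finitely presented $E$-unitary inverse monoid with undecidable conjugacy problem?
\end{prob}

Our running time is for a fixed monoid. When a finite set of relations between idempotents is part of the input, the word problem is EXPTIME-complete \cite{LO}.

\begin{prob}
Determine the complexity of the conjugacy problem when such a presentation is part of the input.
\end{prob}

The presentations of $M_1$ and $M_2$ have many relations, not all of the form $r=1$.

\begin{prob}
Is conjugacy decidable in every tree-like inverse monoid of the form $\Inv\langle X\mid r=1\rangle$?
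\end{prob}

\end{document}
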